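\documentclass[12pt]{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\F{{\mathcal F}}
\def\1{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tcom}{t_{\mathrm{com}}}

\title{The Wang--Landau algorithm with local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Wang--Landau algorithm driven by an arbitrary irreducible Metropolis sampler, with no truncation of the weights. We prove that it converges almost surely under sharp conditions on the step sizes. We also bound its running time from any initial guess: the bound is polynomial whenever the sampler with the ideal weights mixes rapidly. For the original schedule, which halves the step size whenever the histogram is flat, we show that every stage ends but that, with three or more bins, the estimates converge almost surely to a wrong limit.
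\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Description of the model and the main results}
Let $\Omega$ be a finite set, let $\pi$ be a probability on $\Omega$ with full support, and let $I$ map $\Omega$ onto $\{1,\dots,d\}$, where $d\ge2$. We call $\Omega_i:=I^{-1}(i)$ the $i$-th \textbf{bin} and put $g_i:=\pi(\Omega_i)$. The aim is to compute $g=(g_i)$. In the original application, $\pi$ is uniform on spin configurations, $I$ labels the energy, and $g$ is the density of states.

Let $q$ be a stochastic matrix on $\Omega$, called the \textbf{proposal}. We write $x\sim y$ if $x\ne y$ and $q(x,y)>0$. Given \textbf{weights} $\theta\in(0,\infty)^d$, write $\theta(x)$ for $\theta(I(x))$. The Metropolis--Hastings matrix with target proportional to $\pi(x)/\theta(x)$ has off-diagonal entries
$$P_\theta(x,y):=\min\Big\{q(x,y),\ q(y,x)\frac{\pi(y)\theta(x)}{\pi(x)\theta(y)}\Big\}.$$
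The \textbf{Wang--Landau algorithm} starts from an arbitrary pair $(X_0,\theta_0)$. Let $\F_n:=\sigma(X_0,\dots,X_n)$, and let $\gamma_n\ge0$ be $\F_n$-measurable \textbf{step sizes}. The process evolves as follows.
\begin{enumerate}
\item[i.] The current bin is penalised: $\theta_{n+1}(i)=\theta_n(i)\exp(\gamma_n\1_{\{I(X_n)=i\}})$ for $1\le i\le d$.
\item[ii.] Given $\F_n$, the state $X_{n+1}$ has law $P_{\theta_{n+1}}(X_n,\cdot)$.
\end{enumerate}
The ratio $\theta_n(i)/\theta_n(j)$ is the estimate of $g_i/g_j$. We measure its \textbf{error} by
$$\Delta_n:=\max_{i,j}\log\frac{\theta_n(i)/\theta_n(j)}{g_i/g_j}.$$

\begin{assumption}\label{assump}
Assume that
\begin{itemize}
\item[i.] $q$ is irreducible, and $q(x,y)>0$ if and only if $q(y,x)>0$;
\item[ii.] the sequence $(\gamma_n)$ is positive and non-increasing.
\end{itemize}
\end{assumption}

This assumption is in force until the end of Section \ref{sec:flat}. It allows local proposals, such as the flip of a single spin. For these, the mixing time of $P_\theta$ is in general unbounded as a function of $\theta$, and the algorithm contains no device that keeps $\theta_n$ in a good region.

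\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] Almost surely on the event $\{\sum_n\gamma_n=\infty,\ \gamma_n\log n\to0\}$, we have $\Delta_n\to0$.
\item[(b)] If $d\ge3$ and $(\gamma_n)$ is deterministic with $\limsup_n\gamma_n\log n>0$, then $\P(\Delta_n\to0)=0$.
\end{itemize}
\end{theorem}

Since $\Delta_n\ge\Delta_0-\sum_k\gamma_k$, the divergence of the series in (a) is needed as well.

Our second result is non-asymptotic. The \textbf{multicanonical chain} $P_g$ is the sampler with the ideal weights $\theta=g$. It is reversible for $\mu(x):=\pi(x)/(d\,g_{I(x)})$, which gives mass $1/d$ to each bin. Let $\trel$ be the inverse of its spectral gap, let $\tcom$ be its largest expected commute time between two states, and let $\mu_*:=\min_x\mu(x)$. Set
\begin{equation}\label{def.K}
K:=\min\big\{\tcom/d,\ \trel\,(2+\log(1/\mu_*))\big\}.
\end{equation}

\begin{theorem}\label{thm:time}
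Let $\eps,\beta\in(0,1)$ and let $B\ge2d(\Delta_0+\log(4/\eps))$ be an integer. Suppose that the step size is a constant
$$\gamma\le\frac{\eps^2}{2\cdot10^6\,d^2K^2\log(Bd^2/\beta)}.$$
Then $\P(\Delta_n\le\eps)\ge1-\beta$ at time $n=B\lceil1/\gamma\rceil$.
\end{theorem}

Thus about $d^3K^2\eps^{-2}(1+\Delta_0)$ steps suffice, up to logarithmic factors. The only chain that enters this bound is $P_g$, although the algorithm may pass through samplers that mix exponentially more slowly. For a system of $N$ spins with $\theta_0\equiv1$, both $\Delta_0$ and $\log(1/\mu_*)$ are $O(N)$. The running time is then polynomial in $N$ as soon as $d$ and $\trel$ are.

As an application, the annealing in the algorithm of Jerrum, Sinclair and Vigoda \cite{JSV} for the permanent can be dispensed with.

\begin{corollary}\label{cor:per}
Let $A$ be an $N\times N$ matrix of zeros and ones with $\per A>0$, and let $\eps\in(0,1)$. One can approximate $\per A$ within a factor $1\pm\eps$, with probability at least $3/4$, by $N-1$ runs of the Wang--Landau algorithm. Each run starts from $\theta_0\equiv1$, has a constant step size, and has length polynomial in $N$ and $1/\eps$.
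\end{corollary}

We now describe the \textbf{flat-histogram schedule} of Wang and Landau. Fix $\rho\in(0,1)$, $h\in\N=\{1,2,\dots\}$, and a positive non-increasing sequence $(\Gamma_k)_{k\ge0}$. Let $H_i(m,n):=\#\{m\le l<n:I(X_l)=i\}$. Put $\tau_0:=0$ and
$$\tau_{k+1}:=\inf\big\{n\in\tau_k+h\N:\ \min_iH_i(\tau_k,n)\ge\rho\,(n-\tau_k)/d\big\}.$$
During the $k$-th \textbf{stage} $\tau_k\le n<\tau_{k+1}$, the step size is $\gamma_n=\Gamma_k$. The choice made in \cite{WL} is $\Gamma_k=2^{-k}$ and $\rho=0.8$.

\begin{theorem}\label{thm:flat}
Under the flat-histogram schedule, the following hold almost surely.
\begin{itemize}
\item[(a)] Every $\tau_k$ is finite.
\item[(b)] If $\sum_k\Gamma_k=\infty$ and $\Gamma_k\log k\to0$, then $\Delta_n\to0$.
\item[(c)] If $d\ge3$ and $\sup_k\Gamma_{k+1}/\Gamma_k<1$, then $\theta_n$ has a finite limit and $\lim_n\Delta_n>0$.
\end{itemize}
\end{theorem}

Part (c) can fail for $d=2$. On two equally likely states, with $q$ the swap and $\theta_0=g$, the process alternates deterministically and $\Delta_n\to0$. We conjecture that (c) holds for every summable sequence $(\Gamma_k)$, but we do not prove this.

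\subsection{Literature review}
Sampling with the weights $g$ goes back to Berg and Neuhaus \cite{BN}. Wang and Landau \cite{WL} proposed to learn these weights along the trajectory, and their method has become a standard tool of computational physics. Zhou and Bhatt \cite{ZB} argued that a constant step $\gamma$ leaves an error of order $\sqrt\gamma$. Yan and de Pablo \cite{YP} observed that under the original schedule the error stops decreasing. Belardinelli and Pereyra \cite{BP} gave a heuristic analysis of this \textit{saturation} and recommended steps of order $1/n$. Theorem \ref{thm:flat}(c) proves that saturation occurs.

Rigorous work treats the algorithm as a stochastic approximation, and the main difficulty is to show that the weights do not degenerate. Liang, Liu and Carroll \cite{LLC} allow local proposals but confine the weights to a compact set. Truncation and restarting, as in \cite{AMP}, is another way to enforce stability. Atchad\'e and Liu \cite{AL} study flat-histogram schedules under additional hypotheses on the family $(P_\theta)$.

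The closest results concern the algorithm without truncation. Jacob and Ryder \cite{JR} proved that the flat-histogram criterion is met in finite time. Fort, Jourdain, Kuhn, Leli\`evre and Stoltz \cite{FJKLS} proved stability, almost sure convergence and a central limit theorem for square-summable deterministic steps. Both papers work on general state spaces, and both assume that the proposal density is bounded below. The sampler can then reach any bin in one move, which excludes the spin systems of \cite{WL}. To our knowledge, convergence of the untruncated algorithm with local moves has remained open.

Less is known about running times. Dayal et al.\ \cite{Dayal} studied numerically how the multicanonical chain limits the performance of the method. Exit times were computed for a three-state model in \cite{FJKLS14}. We know of no earlier general bound such as Theorem \ref{thm:time}.

Our method comes from a different subject. Collevecchio and Nguyen \cite{CN}, extending \cite{CNV}, proved localisation of the strongly vertex-reinforced jump process, which jumps to a vertex $i$ at rate $w(L_i)$, where $L_i$ is the local time. They compare the integrals $\int^{L_i}du/w(u)$ at two vertices. By solving a Poisson equation, they write the difference as a martingale plus a corrector. They then bound the corrector through spanning forests, with no reference to the mixing time of the frozen chain. We apply this idea to a self-repelling process.

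\subsection{Strategy of the proof and outline of the paper}
For our process, the analogue of the integral in \cite{CN} is the relative weight $a_n(i):=\theta_n(i)/g_i$. In Section \ref{sec:poisson} we consider the Poisson equation associated with $a_n(i)-a_n(j)$. Its solution is the voltage of a unit current from $\Omega_i$ to $\Omega_j$. We show that its oscillation is at most $K\max_la_n(l)$, however unbalanced the weights are.

In Section \ref{sec:conv} we deduce that the differences $a_n(i)-a_n(j)$ are almost conserved. The geometric mean $G_n$ of the $a_n(i)$, on the other hand, satisfies $G_{n+1}=e^{\gamma_n/d}G_n$ exactly. Hence
$$\Psi_n:=\frac{\max_ia_n(i)-\min_ia_n(i)}{G_n}$$
contracts at a fixed rate from every initial condition, and no separate stability argument is needed. This gives Theorems \ref{thm:main} and \ref{thm:time}. The underlying fact that the mean drift of the normalised weights points straight at $g$ appears in \cite{FJKLS}.

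Section \ref{sec:flat} treats the flat-histogram schedule. For saturation, we show that one atypical stage creates an error which all later stages together are unlikely to repair. This is the usual pattern of non-convergence proofs \cite{Pem,CN}. Section \ref{sec:ext} extends the convergence result to well-tempered metadynamics and to general state spaces. The classical results that we use are stated in the Appendix.

\section{Solution to Poisson's equation for the frozen sampler}\label{sec:poisson}
We write $\|\cdot\|$ for the supremum norm and $\osc u:=\max u-\min u$. Given $\theta$, set $a(i):=\theta(i)/g_i$ and $a(x):=a(I(x))$. Let $\nu(x):=\pi(x)/g_{I(x)}$, so that $\nu$ is $d$ times $\mu$ and every bin has $\nu$-mass one. For $x\ne y$,
\begin{equation}\label{eq.P}
P_\theta(x,y)=\min\Big\{q(x,y),\ q(y,x)\frac{\nu(y)a(x)}{\nu(x)a(y)}\Big\}\ge P_g(x,y)\min\Big\{1,\frac{a(x)}{a(y)}\Big\}.
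\end{equation}
Define symmetric conductances
\begin{equation}\label{eq.c}
c_\theta(x,y):=\frac{\nu(x)P_\theta(x,y)}{a(x)}=\min\Big\{\frac{\nu(x)q(x,y)}{a(x)},\frac{\nu(y)q(y,x)}{a(y)}\Big\}\ge\frac{c_g(x,y)}{\|a\|}.
\end{equation}
Fix two bins $i\ne j$, and set $\sigma:=\1_{\Omega_i}-\1_{\Omega_j}$ and $f_\theta(x):=a(x)\sigma(x)$.

\begin{proposition}\label{prop:poisson}
For every $\theta$, the equation $u-P_\theta u=f_\theta$ has a solution, and $\osc u\le K\|a\|$.
\end{proposition}

\begin{proof}
After multiplication by $\nu(x)/a(x)$, the equation reads
\begin{equation}\label{eq.kirch}
\sum_{y\ne x}c_\theta(x,y)\big(u(x)-u(y)\big)=\nu(x)\sigma(x),\qquad x\in\Omega.
\end{equation}
The right side has sum zero and the network is connected. So a solution exists, and it is unique up to a constant. We bound its oscillation by each of the two terms in \eqref{def.K}.

Write $\nu\sigma=\sum_{y\in\Omega_i,\,z\in\Omega_j}\nu(y)\nu(z)(\1_y-\1_z)$. By Proposition \ref{prop:tree} and linearity, one solution is
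$$u(x)=\sum_{y\in\Omega_i,\,z\in\Omega_j}\nu(y)\nu(z)\,\frac{\mathsf F(xy\,|\,z)}{\mathsf T},$$
where $\mathsf F$ and $\mathsf T$ are sums over forests and trees, weighted by $c_\theta$. Every forest counted by $\mathsf F(xy\,|\,z)$ separates $y$ from $z$. Hence each ratio lies between $0$ and the effective resistance $R_\theta(y,z)$. By \eqref{eq.c}, Rayleigh's monotonicity principle and the commute time identity,
$$R_\theta(y,z)\le\|a\|R_g(y,z)\le\|a\|\,\tcom/d.$$
The coefficients $\nu(y)\nu(z)$ sum to one, so $\osc u\le\|a\|\,\tcom/d$.

Next let $\mathcal L$ be the generator with jump rates $c_\theta(x,y)/\nu(x)$. It is reversible for $\mu$, whatever $\theta$ is. By \eqref{eq.c}, its Dirichlet form is at least $\|a\|^{-1}$ times that of $P_g$. Its spectral gap is therefore at least $1/T$, where $T:=\|a\|\trel$. Since $\mu(\sigma)=0$ and $\|\sigma\|=1$,
$$|e^{t\mathcal L}\sigma(x)|\le\min\big\{1,\ \mu_*^{-1/2}e^{-t/T}\big\}.$$
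Equation \eqref{eq.kirch} says that $-\mathcal Lu=\sigma$, so it is solved by $u=\int_0^\infty e^{t\mathcal L}\sigma\,dt$. This function satisfies $\|u\|\le T(1+\frac12\log(1/\mu_*))$, which gives the second bound.
\end{proof}

Taking $\theta=g$ shows that $1=\|f_g\|\le\osc u\le K$.

We also need to control the dependence on $\theta$. In \cite{CN} this is done by differentiating the forest formula, which here could cost a factor $|\Omega|$. We avoid this loss by discounting, a device familiar from \cite{KV}. For $\delta\in(0,1]$, let
\begin{equation}\label{def.v}
v_\theta:=\sum_{n\ge0}(1-\delta)^nP_\theta^nf_\theta,\qquad\text{so that}\qquad f_\theta=v_\theta-P_\theta v_\theta+\delta P_\theta v_\theta.
\end{equation}

\begin{lemma}\label{lem:v}
We have $\|v_\theta\|\le K\|a\|$. If $\theta'$ is obtained from $\theta$ by multiplying one coordinate by $e^\gamma$, with $\gamma\ge0$, then $\|v_{\theta'}-v_\theta\|\le3K\gamma\|a'\|/\delta$.
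\end{lemma}

\begin{proof}
The partial sums $S_N:=\sum_{n<N}P_\theta^nf_\theta=u-P_\theta^Nu$ satisfy $\|S_N\|\le K\|a\|$. The function $v_\theta=\delta\sum_{N\ge1}(1-\delta)^{N-1}S_N$ is a convex combination of them, which proves the first bound.

Passing from $\theta$ to $\theta'$ changes each acceptance probability by at most $\gamma$. Hence $\|(P_{\theta'}-P_\theta)v_\theta\|\le2\gamma\|v_\theta\|$. Moreover, $\|f_{\theta'}-f_\theta\|\le\gamma\|a'\|$. Now
$$v_{\theta'}-v_\theta=\sum_{n\ge0}(1-\delta)^nP_{\theta'}^n\big[f_{\theta'}-f_\theta+(1-\delta)(P_{\theta'}-P_\theta)v_\theta\big],$$
and the norm of the right side is at most $(1+2K)\gamma\|a'\|/\delta$.
\end{proof}

\section{Convergence and running time}\label{sec:conv}
\subsection{Martingale decomposition}
Let $t_n:=\sum_{k<n}\gamma_k$ and $D_{ij}(n):=a_n(i)-a_n(j)$. The update rule gives
\begin{equation}\label{eq.D}
D_{ij}(n+1)-D_{ij}(n)=\eta_nf_{\theta_{n+1}}(X_n),\qquad\eta_n:=1-e^{-\gamma_n}\le\gamma_n.
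\end{equation}

\begin{proposition}\label{prop:decomp}
Let $m$ be a stopping time and let $\delta\in(0,1]$ be $\F_m$-measurable. For $n\ge m$,
$$f_{\theta_{n+1}}(X_n)=\xi_{n+1}+V_n-V_{n+1}+r_n,$$
where $V_n$ and $\xi_n$ are $\F_n$-measurable, $\E[\xi_{n+1}\mid\F_n]=0$, and
$$|V_n|\le K\|a_n\|,\qquad|\xi_{n+1}|\le2K\|a_{n+1}\|,\qquad|r_n|\le K\|a_{n+1}\|\,(\delta+3\gamma_n/\delta).$$
This does not use Assumption \ref{assump}.ii.
\end{proposition}

\begin{proof}
Note that $\theta_{n+1}$ is $\F_n$-measurable. Set $V_n:=v_{\theta_n}(X_n)$ and
\begin{align*}
\xi_{n+1}&:=V_{n+1}-P_{\theta_{n+1}}v_{\theta_{n+1}}(X_n),\\
r_n&:=(v_{\theta_{n+1}}-v_{\theta_n})(X_n)+\delta P_{\theta_{n+1}}v_{\theta_{n+1}}(X_n).
\end{align*}
The identity follows from \eqref{def.v}, and the bounds follow from Lemma \ref{lem:v}.
\end{proof}

\subsection{Contraction over blocks}
For a stopping time $m$, let $m^+:=\inf\{n>m:t_n-t_m\ge1\}$. We call $[m,m^+]$ a \textbf{block}. The block is \textbf{$\eps$-good} if
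$$|D_{ij}(n)-D_{ij}(m)|\le\eps\|a_m\|\quad\text{for all $i,j$ and all finite $n\in[m,m^+]$}.$$

\begin{lemma}\label{lem:block}
On $\{m<\infty,\ \gamma_m\le1\}$, for every $\eps>0$,
$$\P\big([m,m^+]\text{ is not $\eps$-good}\mid\F_m\big)\le d^2\exp\Big(-\frac{\eps^2}{(110K)^2\gamma_m}\Big).$$
\end{lemma}

\begin{proof}
Put $s:=\eps^2/((110K)^2\gamma_m)$. We may assume that $s\ge1$, since otherwise the bound exceeds one. For $n$ in the block we have $t_n-t_m\le2$, and hence $K\|a_n\|\le\Lambda:=e^2K\|a_m\|$.

Fix $i\ne j$, and insert Proposition \ref{prop:decomp}, with $\delta=\sqrt{\gamma_m}$, into \eqref{eq.D}. Since $(\eta_k)$ is non-increasing, summation by parts gives
$$\Big|\sum_{k=m}^{n-1}\eta_k(V_k-V_{k+1})\Big|\le2\gamma_m\Lambda.$$
We also have $\sum_{k=m}^{n-1}\eta_k|r_k|\le8\sqrt{\gamma_m}\,\Lambda$.

The martingale $\sum_{k=m}^{n-1}\eta_k\xi_{k+1}$, stopped at $m^+$, has increments bounded by $2\gamma_k\Lambda$. The squares of these bounds sum to at most $8\gamma_m\Lambda^2$. By Lemma \ref{lem:azuma}, its absolute value stays below $4\Lambda\sqrt{\gamma_ms}$ with conditional probability at least $1-2e^{-s}$. On that event, throughout the block,
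$$|D_{ij}(n)-D_{ij}(m)|\le14\Lambda\sqrt{\gamma_ms}\le110K\|a_m\|\sqrt{\gamma_ms}=\eps\|a_m\|.$$
A union bound over the $d(d-1)/2$ pairs completes the proof.
\end{proof}

Recall that $G_n=(\prod_ia_n(i))^{1/d}=e^{t_n/d}G_0$. Since $\min_ia_n(i)\le G_n\le\|a_n\|$ and $\sum_i\log(a_n(i)/G_n)=0$, we have
\begin{equation}\label{eq.Psi}
\|a_n\|\le(1+\Psi_n)G_n,\qquad\Psi_n\le e^{\Delta_n},\qquad\Delta_n\le d\log(1+\Psi_n).
\end{equation}
Also $e^{-\Delta_n}\ge1-\Psi_n$, so that $\Delta_n\le2\Psi_n$ whenever $\Psi_n\le1/2$. Finally, for $m\le n$ and all $i,j$,
\begin{equation}\label{eq.Delta}
|\Delta_n-\Delta_m|\le t_n-t_m,\qquad\log\frac{\theta_n(i)}{\theta_m(i)}-\log\frac{\theta_n(j)}{\theta_m(j)}\le\Delta_m+\Delta_n.
\end{equation}

\begin{lemma}\label{lem:contract}
Let $\eps\le1/(2d)$. If $[m,m^+]$ is $\eps$-good and $m^+<\infty$, then $\Psi_n\le(1+\eps)\Psi_m+\eps$ for all $n$ in the block, and
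$$\Psi_{m^+}\le e^{-1/(2d)}\Psi_m+\eps.$$
After $b$ consecutive such blocks, the first of which starts at $m$, the value of $\Psi$ is at most $e^{-b/(2d)}\Psi_m+3d\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq.Psi},
$$\Psi_nG_n=\max_{i,j}D_{ij}(n)\le\Psi_mG_m+\eps\|a_m\|\le\big((1+\eps)\Psi_m+\eps\big)G_m.$$
The first two bounds follow from $G_n\ge G_m$, $G_{m^+}\ge e^{1/d}G_m$ and $1+\eps\le e^{1/(2d)}$. For the last one, iterate and use $(1-e^{-1/(2d)})^{-1}\le2d+1\le3d$.
\end{proof}

\subsection{Proofs of the convergence results}
Let $p:=e^{-1}\min_{x\sim y}P_g(x,y)$. By \eqref{eq.P},
\begin{equation}\label{eq.p}
P_{\theta_n}(x,y)\ge p\quad\text{whenever $x\sim y$ and $\Delta_n\le1$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $m_0:=\inf\{n:\gamma_n\le1\}$ and $m_{b+1}:=m_b^+$. On the event in the statement, all $m_b$ are finite and $\gamma_{m_b}\le\gamma_b=o(1/\log b)$. Fix $\eps\le1/(2d)$. The bounds of Lemma \ref{lem:block} are then summable in $b$. By Lemma \ref{lem:levy}, all but finitely many of the blocks $[m_b,m_{b+1}]$ are $\eps$-good. Lemma \ref{lem:contract} gives $\limsup_n\Psi_n\le6d\eps$. Letting $\eps\to0$ along a sequence, we get $\Psi_n\to0$, and hence $\Delta_n\to0$.

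(b) Choose $c>0$ such that $\gamma_n\log n\ge c$ for infinitely many $n$, and consider a large such $n$. Set
$$\alpha:=\frac1{2\log(1/p)},\qquad L:=\lfloor\alpha\log n\rfloor,\qquad\eps:=\min\{1,c\alpha/8\}.$$
The interval $[n/2,n]$ contains at least $n/(3L)$ consecutive windows of $L$ steps.

Suppose that during one window the walk alternates between its initial state and a fixed neighbour. Then some bin is not visited, since $d\ge3$, while the log-weight of another bin grows by at least $L\gamma_n/2\ge2\eps$. By \eqref{eq.Delta}, the error is at least $\eps$ at one end of the window. By \eqref{eq.p}, each move of this path has probability at least $p$ until the error first reaches $\eps$. So, given the past, the error reaches $\eps$ in the window with probability at least $p^L\ge n^{-1/2}$. Therefore
$$\P\big(\Delta_m<\eps\text{ for all }m\in[n/2,n]\big)\le(1-n^{-1/2})^{n/(3L)}.$$
The right side tends to zero, so $\limsup_m\Delta_m\ge\eps$ almost surely.
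\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Every block has length $\lceil1/\gamma\rceil$. Put $\eps':=\eps/(12d)$. Since $(12\cdot110)^2\le2\cdot10^6$, Lemma \ref{lem:block} shows that the first $B$ blocks are all $\eps'$-good with probability at least $1-\beta$. On this event, Lemma \ref{lem:contract} and \eqref{eq.Psi} give
$$\Psi_n\le e^{\Delta_0-B/(2d)}+3d\eps'\le\eps/2.$$
Hence $\Delta_n\le\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:per}]
We use the following result of \cite[Theorem 3.1]{JSV}. Take a $k\times k$ matrix with positive entries. Let $\Omega$ consist of the matchings of the complete bipartite graph $K_{k,k}$ that have $k$ or $k-1$ edges. Let $\pi$ be proportional to the product of the entries along the matching. The perfect matchings form one bin, and the other $k^2$ bins record the two uncovered vertices. Let $q$ be the lazy symmetric proposal of \cite{JSV}, which adds, removes or slides one edge. Then $\trel$ is bounded by a polynomial in $k$ that does not depend on the matrix.

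Replace the zeros of $A$ by $\omega:=\eps/(4\,N!)$. This multiplies the permanent by a factor in $[1,1+\eps/4]$. Let $A_k$ be the top left $k\times k$ submatrix of the new matrix. For the chain built on $A_k$, the quotient $\per A_k/\per A_{k-1}$ is the ratio of the masses of two bins. These are the bin of perfect matchings and the bin where row $k$ and column $k$ are uncovered.

With $\theta_0\equiv1$, both $\Delta_0$ and $\log(1/\mu_*)$ are at most $\log\big((N^2+1)N!\,\omega^{-N}\big)$. By Theorem \ref{thm:time}, a run of polynomial length finds the quotient within a factor $e^{\pm\eps/(4N)}$, with failure probability at most $1/(4N)$. Multiply $\per A_1$ by the estimates for $k=2,\dots,N$.
\end{proof}

\section{The flat-histogram schedule}\label{sec:flat}
\subsection{Every stage ends}
The first stages may have large steps, for which Lemma \ref{lem:block} gives no information. They need a separate argument.

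\begin{proposition}\label{prop:const}
If the step size is a constant $\gamma>0$, then $\liminf_n\Delta_n<\infty$ almost surely.
\end{proposition}

\begin{proof}
Put $\ell_n(i):=\log a_n(i)$ and $M:=\max_i\ell_0(i)$. Say that the state at time $n$ is of type $(k,R)$ if $\max_i\ell_n(i)\le M+R$ and at least $k$ bins satisfy $\ell_n(i)\ge M-R$. The initial state is of type $(1,0)$. Choose $S>0$ such that
$$\frac{d\,e^{-S}}{\mu_*(1-e^{-\gamma})}\le\frac12.$$
We claim that from a state of type $(k,R)$ with $k<d$, the process reaches type $(k+1,R+S+|\Omega|\gamma)$ with probability at least
\begin{equation}\label{eq.type}
\tfrac12\big(p\,e^{-2R-|\Omega|\gamma}\big)^{|\Omega|}.
\end{equation}

Let $U$ be the union of $k$ bins with $\ell\ge M-R$. If the walk is in $U$, consider a shortest path from its position to $\Omega\setminus U$. Each move of this path goes from a state with $\ell\ge M-R$ to a state with $\ell\le M+R+|\Omega|\gamma$. By \eqref{eq.P}, it has probability at least $p\,e^{-2R-|\Omega|\gamma}$.

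Once the walk is outside $U$, wait until some bin outside $U$ has $\ell\ge M-R-S$. Before this happens, \eqref{eq.P} bounds the probability of a jump from $X_n\notin U$ into $U$ by
$$\mu_*^{-1}\exp\big(\ell_{n+1}(I(X_n))-M+R\big).$$
For each bin, the values of $\ell$ that occur here are spaced by $\gamma$ and lie below $M-R-S$. By the choice of $S$, the total probability of such a jump is at most $1/2$. If no such jump occurs, then the wait is finite and ends in a state of the required type. This proves \eqref{eq.type}.

Applying the claim $d-1$ times, we find $R_*<\infty$ and $p_*>0$ such that $\P(\Delta_n\le2R_*\text{ for some }n)\ge p_*$. Both constants are independent of $(X_0,\theta_0)$. By the Markov property and Lemma \ref{lem:levy}, $\Delta_n\le2R_*$ infinitely often, almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}(a)]
Suppose that $\tau_k<\infty$. Until $\tau_{k+1}$ the process has the constant step $\Gamma_k$. If $\tau_{k+1}=\infty$, then by Proposition \ref{prop:const} and \eqref{eq.Delta}, the range $\max_iH_i(\tau_k,n)-\min_iH_i(\tau_k,n)$ stays bounded along a sequence $n\to\infty$. It changes by at most $h$ before the next time in $\tau_k+h\N$. So the histogram is flat at one of these times, which is a contradiction.
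\end{proof}

\subsection{Length of the stages}

\begin{proposition}\label{prop:length}
If $\Gamma_k\log k\to0$, then $\gamma_n\log n\to0$ almost surely.
\end{proposition}

\begin{proof}
We first show that, almost surely,
\begin{equation}\label{eq.log}
\Delta_n=O(\log(2+t_n)).
\end{equation}
Take $\eps=1/(2d)$. Choose $\gamma_*\le1$ so small that the bound $p'$ of Lemma \ref{lem:block} at $\gamma_m=\gamma_*$ satisfies $e^{-1/(2d)}+e^2p'<1$. Let $m_0:=\inf\{n:\gamma_n\le\gamma_*\}$, which is finite by Theorem \ref{thm:flat}(a). Let $m_{b+1}:=m_b^+$ and $Z_b:=\Psi_{m_b}\1_{\{m_b<\infty\}}$.

Over any block, good or not, \eqref{eq.Psi} gives $\Psi_{m^+}\le e^2(1+\Psi_m)$. Together with Lemma \ref{lem:contract}, this yields
$$\E[Z_{b+1}\mid\F_{m_b}]\le\big(e^{-1/(2d)}+e^2p'\big)Z_b+1+e^2.$$
Thus $\sup_b\E[Z_b\mid\F_{m_0}]<\infty$. By Markov's inequality and the Borel--Cantelli lemma, $Z_b\le b^2$ eventually. For $m_b\le n<m_{b+1}$ we have $t_n\ge b$ and $\Delta_n\le d\log(1+Z_b)+2$. This proves \eqref{eq.log}.

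Let $N_k:=\tau_{k+1}-\tau_k$ and $T_k:=t_{\tau_{k+1}}$. If $N_k>h$, the histogram is not flat at time $\tau_{k+1}-h$. Two of its entries then differ by at least $(1-\rho)(N_k-h)/d$. By \eqref{eq.Delta} and \eqref{eq.log}, there is a finite random $C$ such that $\Gamma_kN_k\le C\log(2+T_k)$ for all $k$. Summing gives $T_k\le C(k+1)\log(2+T_k)$, so $T_k=O(k^2)$.

Finally, $\tau_{k+1}\le T_k/\Gamma_k$. During stage $k$ we therefore have $\gamma_n\log n\le\Gamma_k\log(T_k/\Gamma_k)$, and this tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}(b)]
We have $\sum_n\gamma_n\ge\sum_k\Gamma_k=\infty$. Apply Proposition \ref{prop:length} and Theorem \ref{thm:main}(a).
\end{proof}

\subsection{Non-convergence theorem for the original schedule}
Near the correct weights, the histogram becomes balanced in a time that does not depend on the step size.

\begin{lemma}\label{lem:freq}
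For every $\zeta\in(0,1)$ there are $\eps_0\in(0,1/4]$ and $C<\infty$ with the following property. For every finite stopping time $m$ and every $t\in\N$, on $\{\Delta_m\le\eps_0,\ t\gamma_m\le\eps_0\}$,
$$\P\Big(\max_{s\le t}\max_{i,j}\big|H_i(m,m+s)-H_j(m,m+s)\big|>\zeta t\ \Big|\ \F_m\Big)\le\frac Ct.$$
\end{lemma}

\begin{proof}
For $m\le n\le m+t$ and every bin $l$, we have $a_n(l)/G_m\in[e^{-\eps_0},e^{2\eps_0}]$. Hence $\|a_n\|\le2G_m$, and for $m\le n<m+t$,
$$|f_{\theta_{n+1}}(X_n)/G_m-\sigma(X_n)|\le3\eps_0.$$
Summing Proposition \ref{prop:decomp} with $\delta=\sqrt{\gamma_m}\le\sqrt{\eps_0}$, we obtain, for $s\le t$,
$$|H_i(m,m+s)-H_j(m,m+s)|\le\frac1{G_m}\Big|\sum_{n=m}^{m+s-1}\xi_{n+1}\Big|+4K+(8K\sqrt{\eps_0}+3\eps_0)\,t.$$
Choose $\eps_0$ so that the last term is at most $\zeta t/3$. If $t\ge12K/\zeta$, the middle term is at most $\zeta t/3$ as well. Since $|\xi_{n+1}|\le4KG_m$, Doob's inequality shows that the first term exceeds $\zeta t/3$ for some $s\le t$ with probability at most $144K^2/(\zeta^2t)$. Take $C:=144d^2K^2/\zeta^2$. For $t<12K/\zeta$ the asserted bound is trivial.
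\end{proof}

\begin{proposition}\label{prop:nonconv}
If $d\ge3$ and $\kappa:=\sup_k\Gamma_{k+1}/\Gamma_k<1$, then $\P(\Delta_n\to0)=0$.
\end{proposition}

\begin{proof}
Let $\mathcal E:=\{\Delta_n\to0\}$. Take $\eps_0$ and $C$ from Lemma \ref{lem:freq} with $\zeta:=(1-\rho)/(12d)$.

\textbf{Step 1.} We bound the total effect of the later stages. Fix $\lambda\in(1,1/\kappa)$ and set $s_l:=h\lceil A\lambda^l\rceil$ for $l\ge0$, where $A$ is so large that $\sum_lC/s_l\le1/2$. Let $S:=\sum_ls_l\kappa^l<\infty$. We claim that
\begin{equation}\label{eq.step1}
\P(\mathcal E^c\mid\F_{\tau_k})\ge\tfrac12\quad\text{on }\{S\Gamma_k<\Delta_{\tau_k}\le\eps_0/2\}.
\end{equation}

Suppose that stage $k+l'$ has length at most $s_{l'}$ for every $l'<l$. Then $\Delta_{\tau_{k+l}}\le\Delta_{\tau_k}+S\Gamma_k\le\eps_0$ and $s_l\Gamma_{k+l}\le\eps_0$. A histogram of $s_l$ steps whose entries differ by at most $\zeta s_l$ is flat. By Lemma \ref{lem:freq}, stage $k+l$ is therefore longer than $s_l$ with conditional probability at most $C/s_l$.

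It follows that, with probability at least $1/2$, stage $k+l$ has length at most $s_l$ for every $l$. In that case $\sum_{n\ge\tau_k}\gamma_n\le S\Gamma_k<\Delta_{\tau_k}$. By \eqref{eq.Delta}, the event $\mathcal E$ then fails. This proves \eqref{eq.step1}.

\textbf{Step 2.} We show that a single stage can create a large error. Fix an integer $L>\max\{8S,2C,h\}$ and an integer $t$ with
$$\frac{2L}{1-\rho}\le t\le\frac{3L}{1-\rho},\qquad L+t\in h\N.$$
Let $k$ be so large that $(S+L+t)\Gamma_k\le\eps_0/2$, and suppose that $\Delta_{\tau_k}\le S\Gamma_k$.

By \eqref{eq.p}, with probability at least $p^L$ the walk alternates between $X_{\tau_k}$ and a fixed neighbour for $L$ steps. Some bin $i$ then has at least $L/2$ visits. Some bin $j$ has none, so the stage has not ended. By Lemma \ref{lem:freq}, with further probability at least $1/2$, the numbers of new visits to any two bins differ by at most $\zeta t$ throughout the next $t$ steps. In these $t$ steps, every bin then gains at least
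$$(1/d-\zeta)t\ge\rho(L+t)/d$$
visits. Hence $\tau_{k+1}\le\tau_k+L+t$, and
$$H_i(\tau_k,\tau_{k+1})-H_j(\tau_k,\tau_{k+1})\ge L/2-\zeta t\ge L/4.$$
By \eqref{eq.Delta},
$$S\Gamma_{k+1}<(L/4-S)\Gamma_k\le\Delta_{\tau_{k+1}}\le(S+L+t)\Gamma_k\le\eps_0/2.$$
Thus \eqref{eq.step1} applies at time $\tau_{k+1}$.

\textbf{Step 3.} By the first two steps, $\P(\mathcal E^c\mid\F_{\tau_k})\ge p^L/4$ on $\{\Delta_{\tau_k}\le\eps_0/2\}$ for all large $k$. On $\mathcal E$, the condition $\Delta_{\tau_k}\le\eps_0/2$ holds eventually, while $\P(\mathcal E^c\mid\F_{\tau_k})\to0$ almost surely by Lemma \ref{lem:levy}. Hence $\P(\mathcal E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}(c)]
By Proposition \ref{prop:length} and Theorem \ref{thm:main}(a), $\Delta_n\to0$ almost surely on $\{\sum_n\gamma_n=\infty\}$. Proposition \ref{prop:nonconv} shows that this event is null. So $\sum_n\gamma_n<\infty$ almost surely, and both $\theta_n$ and $\Delta_n$ converge. By Proposition \ref{prop:nonconv} again, the limit of $\Delta_n$ is positive.
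\end{proof}

\section{Two extensions}\label{sec:ext}
\subsection{Well-tempered metadynamics}
We keep Assumption \ref{assump}.i, and let the weights be $\theta_n(i)=w(H_i(0,n))$ for a positive non-decreasing function $w$. The step size now depends on the current bin and need not be monotone.

Well-tempered metadynamics \cite{BBP} with binned hills is the case $w(l+1)=w(l)\exp(\omega\,w(l)^{-1/\alpha})$, with $\omega,\alpha>0$. Here $w(l)\sim(\omega l/\alpha)^\alpha$. Convergence of such schemes was studied through the limiting differential equation in \cite{DPV}, and proved for proposal densities bounded below in \cite{FJLS}.

\begin{theorem}
If $w(l)/l^\alpha$ has a finite positive limit for some $\alpha>0$, then, almost surely,
$$\frac{H_i(0,n)}{n}\longrightarrow\frac{g_i^{1/(1+\alpha)}}{\sum_jg_j^{1/(1+\alpha)}}\qquad\text{for every }i.$$
\end{theorem}

\begin{proof}
Let $W(l):=\sum_{k=1}^lw(k)$. For $i\ne j$,
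$$\frac{W(H_i(0,N))}{g_i}-\frac{W(H_j(0,N))}{g_j}=\sum_{n<N}f_{\theta_{n+1}}(X_n).$$
For $n\le N$, we have the deterministic bounds $\|a_n\|=O(N^\alpha)$ and $t_N\le d\log(w(N)/w(0))=O(\log N)$. Apply Proposition \ref{prop:decomp} with $m=0$ and $\delta=N^{-1/2}$, and then Lemma \ref{lem:azuma}. The sum is $O(N^{\alpha+1/2}\log N)$ outside an event of probability $O(N^{-2})$. By the Borel--Cantelli lemma, this estimate holds almost surely as $N\to\infty$.

Some bin has at least $N/d$ visits, so $\max_iW(H_i(0,N))/g_i$ is of order $N^{\alpha+1}$. Hence all the numbers $W(H_i(0,N))/g_i$ are asymptotically equal. Since $W(l)/l^{\alpha+1}$ has a finite positive limit, the result follows.
\end{proof}

\subsection{General state spaces}
Let $(\Omega,\lambda)$ be a probability space, and let $\pi$ have a density $\varrho$ with respect to $\lambda$ that is bounded away from $0$ and $\infty$. Let the bins be measurable, with $g_i>0$. Let $q$ be a Markov kernel that is reversible for $\lambda$. The kernel $P_\theta$ proposes $y$ according to $q(x,\cdot)$ and accepts it with probability
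$$\min\Big\{1,\frac{\varrho(y)\theta(x)}{\varrho(x)\theta(y)}\Big\}.$$

\begin{theorem}\label{thm:general}
Suppose that $q^{k}(x,\cdot)\ge c_0\lambda$ for some $k\in\N$, some $c_0>0$ and all $x$. Under Assumption \ref{assump}.ii, the conclusion of Theorem \ref{thm:main}(a) holds.
\end{theorem}

The hypothesis on the proposal in \cite{FJKLS} corresponds to $k=1$. General $k$ includes small random-walk moves on a torus, made in all coordinates at once or in one random coordinate. Proposition \ref{prop:poisson} is replaced by the following weaker statement, in which $v_\theta$ is still defined by \eqref{def.v}.

\begin{lemma}\label{lem:general}
As $\delta\to0$, we have $\sup_\theta\delta\|v_\theta\|/\|a\|\to0$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\|a\|=1$. By compactness, it suffices to consider a sequence along which $\delta\to0$ and $a\to a^\infty\in[0,1]^d$. Let $U$ be the union of the bins on which $a^\infty>0$. Along the sequence, every proposal made from $U$ is accepted with probability at least some $c>0$.

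Suppose first that $U=\Omega$. Then $P_\theta^k(x,\cdot)\ge c^kc_0\lambda$. The function $f_\theta$ has mean zero under the invariant measure, which is proportional to $\pi/\theta$. So $\|P_\theta^nf_\theta\|\le2(1-c^kc_0)^{\lfloor n/k\rfloor}$, and $\|v_\theta\|$ stays bounded.

Suppose now that $U\ne\Omega$. From any point of $U$, the chain leaves $U$ within $k$ steps with probability at least $c_1:=c^kc_0\lambda(\Omega\setminus U)>0$. Each visit to $U$ therefore has mean duration at most $k/c_1$. On the other hand, $\eta:=\sup_{x\notin U}P_\theta(x,U)\to0$. Decomposing according to the times of entry into $U$, we get
$$\sum_{n\ge0}(1-\delta)^nP_\theta^n(x,U)\le\frac k{c_1}\Big(1+\frac\eta\delta\Big).$$
Hence $\delta\|v_\theta\|\le(k/c_1)(\delta+\eta)+\sup_{x\notin U}a(x)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Given $\eps>0$, fix $\delta$ such that $\delta\|v_\theta\|\le\eps\|a\|$ for all $\theta$. Trivially, $\|v_\theta\|\le\|a\|/\delta$. The second part of Lemma \ref{lem:v} and Proposition \ref{prop:decomp} therefore hold, by the same proofs, with $K=1/\delta$. Moreover, the last bound in Proposition \ref{prop:decomp} improves to
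$$|r_n|\le\|a_{n+1}\|\,(\eps+3\gamma_n/\delta^2).$$

Repeat the proof of Lemma \ref{lem:block} with this fixed $\delta$. The terms other than the martingale contribute at most
$$e^2\|a_m\|\,\big(2\gamma_m/\delta+6\gamma_m/\delta^2+2\eps\big).$$
The martingale exceeds $\eps\|a_m\|$ in absolute value with probability at most $2e^{-c/\gamma_m}$, where $c=c(\eps,\delta)>0$. So, once $\gamma_m$ is small, the block is $20\eps$-good with conditional probability at least $1-d^2e^{-c/\gamma_m}$. The proof of Theorem \ref{thm:main}(a) used only such a bound and the deterministic Lemma \ref{lem:contract}.
\end{proof}

\section{Appendix}
\subsection{Matrix-tree theorem and effective resistance}
Consider a finite connected graph with positive symmetric conductances $c$. The weight of a subgraph is the product of the conductances of its edges. Let $\mathsf T$ be the total weight of the spanning trees. Let $\mathsf F(xy\,|\,z)$ be the total weight of the spanning forests with two components, one containing $x$ and $y$ and the other containing $z$.

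\begin{proposition}\label{prop:tree}
For $y\ne z$, the function $u(x):=\mathsf F(xy\,|\,z)/\mathsf T$ satisfies $u(z)=0$ and
$$\sum_{x'}c(x,x')\big(u(x)-u(x')\big)=\1_y(x)-\1_z(x).$$
In particular, $u(y)$ is the effective resistance $R(y,z)$.
\end{proposition}

This is Cramer's rule combined with the all-minors matrix-tree theorem \cite{Chaiken}. We also use two facts from \cite[Chapter 2]{LP}. First, $R(y,z)$ is non-increasing in each conductance. Second, if $c(x,x')=\nu(x)P(x,x')$ for a reversible stochastic matrix $P$, then the expected commute time between $y$ and $z$ equals $R(y,z)\sum_x\nu(x)$.

\subsection{Other useful results}

\begin{lemma}[Azuma--Hoeffding]\label{lem:azuma}
Let $(M_n)$ be a martingale with $M_0=0$. Suppose that $|M_{n+1}-M_n|\le b_n$, where $b_n$ is $\F_n$-measurable and $\sum_nb_n^2\le b$ for a constant $b$. Then, for $z>0$,
$$\P\big(\sup_n|M_n|\ge z\big)\le2e^{-z^2/(2b)}.$$
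\end{lemma}

This follows from the maximal inequality for the supermartingales $\exp(\pm sM_n-\frac{s^2}2\sum_{k<n}b_k^2)$, with $s=z/b$.

\begin{lemma}[L\'evy; see {\cite[Chapter 4]{Durrett}}]\label{lem:levy}
Let $(\mathcal G_n)$ be a filtration.
\begin{itemize}
\item[i.] If $A_n\in\mathcal G_{n+1}$, then almost surely on $\{\sum_n\P(A_n\mid\mathcal G_n)<\infty\}$ only finitely many $A_n$ occur.
\item[ii.] If $A\in\sigma(\bigcup_n\mathcal G_n)$, then $\P(A\mid\mathcal G_n)\to\1_A$ almost surely.
\end{itemize}
\end{lemma}

\end{document}
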